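\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\begin{document}

\title{The Rate of Convergence in the Central Limit Theorem under Nonlinear Expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In classical probability, the central limit theorem (CLT) for summands with a third moment holds with an error of order $n^{-1/2}$.

Under a sublinear expectation, Peng \cite{Peng2007} proved that normalized sums of centered i.i.d.\ variables with a third moment and a positive lower variance converge to a $G$-normal distribution (see \cite{Peng2008} for vectors in $\R^d$). Let $\Delta_n$ be the largest error over $1$-Lipschitz test functions. Song \cite{Song2020} showed that $\Delta_n=O(n^{-\alpha/2})$ for some $\alpha\in(0,1)$. Krylov \cite{Krylov} obtained $O(n^{-1/6})$ without nondegeneracy, and Huang and Liang \cite{HL} extended this to vectors. The best bound we know of is Song's recent $O(\log n/\sqrt n)$ for $d=1$ \cite{Song2026}, which leaves open whether the logarithm is needed. Its proof uses Lipschitz continuity of the second derivatives of solutions of the $G$-heat equation, a property that cannot be expected in higher dimension \cite{CS}.

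This paper determines the power of the logarithm, for every $d$ and every nondegenerate $G$ (Theorems \ref{main} and \ref{lower}). With a moment of order greater than $3$, the optimal rate is
\[
\sqrt{\log n/n}.
\]
With only a third moment, as in \cite{Peng2007}, the bound is $(\log n)^{\theta}/\sqrt n$, where
\[
\theta=\max\{1/2,\ 1-3/\kappa\}<1
\]
and $\kappa$ is the small-ball exponent of the $G$-normal distribution. The value of $\theta$ cannot be lowered. For $\kappa<6$ our upper and lower bounds agree up to constants. For $\kappa\ge6$ they differ by a power of $\log\log n$, and at $\kappa=6$ the upper bound carries a factor $\log\log n$. We also show that without nondegeneracy the rate $n^{-1/6}$ is optimal for $d\ge2$. The degenerate case with $d=1$ is not treated.

Like Peng, we evaluate the solution of the $G$-heat equation along the sums and use the interior estimate of \cite{Wang}. The idea that averages of this solution are supersolutions is taken from Krylov \cite{Krylov}. The new point is that an average with Cauchy-type tails is a supersolution by a margin large enough to absorb the Taylor error. The exponent $\kappa$ comes from the self-similar solutions of Kamin, Peletier and V\'azquez \cite{KPV} and of Armstrong and Trokhimtchouk \cite{AT}. We also use several classical devices: frozen coefficients, point selection, square functions and Riesz products.

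\section{Sublinear expectations}

Let $X_1,X_2,\dots$ be identically distributed random vectors in $\R^d$ under a sublinear expectation $\EE$. We assume that each $X_{n+1}$ is independent of $(X_1,\dots,X_n)$ in the sense of \cite{Peng2007,Peng2008}; weak independence is not considered. Put $S_n=X_1+\dots+X_n$. We also assume that, for some $p>2$, some $\lambda>0$ and all $e\in\R^d$,
\begin{equation}\label{A}
\EE[e\cdot X_1]=0,\qquad \EE[|X_1|^p]\le M<\infty,\qquad -\EE[-(e\cdot X_1)^2]\ge\lambda|e|^2 .
\end{equation}
There is a convex, weakly compact set $\Theta$ of centered laws, with $p$-th moments at most $M$, such that
\[
Tg(x):=\EE[g(x+X_1)]=\max_{\nu\in\Theta}\int g(x+y)\,\nu(dy)
\]
for continuous $g$ of at most quadratic growth (see \cite{DHP}). Conversely, every such set arises from an i.i.d.\ sequence. The covariance matrices of the laws in $\Theta$ form a compact convex set $\Sigma$, with $\lambda I\le a\le\Lambda I$ for $a\in\Sigma$. Set
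\[
G(\Gamma)=\tfrac12\EE[X_1\cdot\Gamma X_1]=\tfrac12\max_{a\in\Sigma}\tr(a\Gamma).
\]

Let $u(t,x)=P_t\varphi(x)$ solve $\partial_tu=G(D^2u)$ with $u(0,\cdot)=\varphi$. Then $P_t\varphi(x)$ is the supremum of $E\varphi(x+\int_0^t\sigma_s\,dB_s)$ over adapted $\sigma$ with $\sigma\sigma^T\in\Sigma$ \cite{DHP}. The $G$-normal expectation of $\varphi$ is $P_1\varphi(0)$. Independence gives $\EE[\varphi(S_n)]=T^n\varphi(0)$. Hence, by scaling,
\begin{equation}\label{scale}
\Delta_n:=\sup_\varphi\big|\EE[\varphi(S_n/\sqrt n)]-P_1\varphi(0)\big|
=\frac1{\sqrt n}\sup_\varphi|T^n\varphi(0)-P_n\varphi(0)|,
\end{equation}
where $\varphi$ runs over the $1$-Lipschitz functions. By truncation, it makes no difference whether they are required to be bounded.

\begin{definition}
A \emph{walk} is a process $Y_n=0,Y_{n-1},\dots,Y_0$ on an ordinary probability space such that the law of $Y_{k-1}-Y_k$ given $(Y_n,\dots,Y_k)$ belongs to $\Theta$. The index counts the steps that remain. We write $E_k$ for the expectation given $(Y_n,\dots,Y_k)$.
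\end{definition}

We have $E_tg(Y_k)\le T^{t-k}g(Y_t)$ for $k\le t$. Since $\Theta$ is compact, all maximizers used below can be selected measurably. In particular, some walk attains $E\varphi(Y_0)=T^n\varphi(0)$.

The letters $c,C$ and the signs $\lesssim,\gtrsim,\asymp$ involve positive constants that depend only on $G$, $p$ and $M$.

\section{The $G$-heat equation}

Let $\varphi$ be $1$-Lipschitz and $u(t,\cdot)=P_t\varphi$. For $z=(t,x)$ put $Q_r(z)=(t-r^2,t]\times B_r(x)$. All cylinders below lie in $\{t>0\}$, and $[\,\cdot\,]_\alpha$ is the parabolic H\"older seminorm. We use three known results.

\medskip\noindent\textbf{Interior estimate} \cite[Theorem 4.13]{Wang}. There is $\alpha\in(0,1)$ such that, for every $q=b_0+b\cdot x+\frac12x\cdot\Gamma x+\tau t$,
\begin{equation}\label{EK}
r^2\sup_{Q_{r/2}}|D^2u-\Gamma|+r^{2+\alpha}[D^2u]_{\alpha,Q_{r/2}}\lesssim\sup_{Q_r}|u-q| .
\end{equation}
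(Apply the estimate to $u-q$ and the convex operator $G(\Gamma+\cdot)-G(\Gamma)$. Touching $u-q$ with paraboloids shows that the source term $G(\Gamma)-\tau$ is $O(r^{-2}\sup_{Q_r}|u-q|)$.) In particular, on $\{t\ge\ell^2/16\}$,
\begin{equation}\label{glob}
|D^2u|\lesssim\ell^{-1},\qquad [D^2u]_\alpha\lesssim\ell^{-1-\alpha}.
\end{equation}
Since $\partial_tu=G(D^2u)$, the size and oscillation of $D^2u$ control those of $\partial_tu$.

\medskip\noindent\textbf{Local maximum principle} \cite[Chapter VII]{Lieb}. Suppose that $f$ is a classical subsolution in $Q_r$ of $\partial_tf=\frac12\tr(a(t,x)D^2f)$, where $a$ is measurable and $\lambda I\le a\le\Lambda I$. Then $\sup_{Q_{r/2}}f$ is at most $C$ times the mean of $f^+$ over $Q_r$.

\medskip\noindent\textbf{Small balls} \cite[Theorems 1.1 and 1.2]{AT}. There are a unique $\kappa>0$ and a continuous $\Psi$, with $0<\Psi(x)\le Ce^{-c|x|^2}$, such that $-t^{-\kappa/2}\Psi(x/\sqrt t)$ solves the $G$-heat equation. For every nonzero continuous $\psi\ge0$ of compact support, $-t^{\kappa/2}P_t(-\psi)(\sqrt t\,x)$ converges locally uniformly, as $t\to\infty$, to a positive multiple of $\Psi(x)$.

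Fix a radially nonincreasing Lipschitz function $\psi$ with $1_{B_{1/2}}\le\psi\le1_{B_1}$, and put $\psi_r=\psi(\cdot/r)$. Scaling, and comparison with the self-similar solution, give for $r\le\sqrt t$
\begin{equation}\label{ball}
c_\beta(r/\sqrt t)^\kappa\,1_{\{|x|\le\beta\sqrt t\}}\le-P_t(-\psi_r)(x)\le C(r/\sqrt t)^\kappa
\end{equation}
for every $\beta>0$.

\begin{remark}\label{rem}
Comparison with a Gaussian law gives $\kappa\ge d$, and $\kappa\le d\Lambda/\lambda$ by \cite[Section 3]{AT}. Thus $\kappa=d$ when $G$ is linear.

For $d=1$ and $\Sigma=[\epsilon^2,1]$ we have $\kappa\to\infty$ as $\epsilon\to0$. To see this, fix $m>0$. Let $v=\cos(\sqrt m\,x)$ on $|x|\le x_0<\pi/(2\sqrt m)$, continued to a $C^1$ function by multiples of $e^{-\gamma|x|}$. Take $x_0$ so large that $\gamma x_0\ge m+1$. If $\epsilon\gamma\le1$, then $\min(v'',\epsilon^2v'')+xv'+mv\le0$. Hence $-t^{-m/2}v(x/\sqrt t)$ is a subsolution, and $\kappa\ge m$.
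\end{remark}

For $a\in\Sigma$ define the \emph{defect}
\[
f_a=\partial_tu-\tfrac12\tr(aD^2u)\ge0,
\]
and let $F_z(L)$ be its mean over $Q_L(z)$. From now on the radii $L,L',L_0$ are powers of $2$.

\begin{lemma}\label{osc}
We have $\sup_{Q_{L/2}(z)}f_a\lesssim F_z(L)$. If $r\le\varrho/8$ are powers of $2$, then
\[
\osc_{Q_r(z)}D^2u+r^\alpha[D^2u]_{\alpha,Q_r(z)}\lesssim\frac r\varrho\sup_{Q_\varrho(z)}|D^2u|+\sum_{r\le L\le\varrho}\frac rL\,F_z(L).
\]
\end{lemma}

\begin{proof}
Let $\sigma\sigma^T=a$ and let $\zeta$ be uniform on $\{\pm1\}^d$. Put
\[
f^h=h^{-1}\big(u(t,x)-Eu(t-h,x+\sqrt h\,\sigma\zeta)\big).
\]
Since $G$ is convex and sublinear, $\partial_tf^h\le G(D^2f^h)$. So the local maximum principle applies to $f^h$. Letting $h\to0$ proves the first claim.

For $L\le\varrho/2$ let $w_L$ solve $\partial_tw=\frac12\tr(aD^2w)$ in $Q_L(z)$ and agree with $u$ on the parabolic boundary. By the maximum principle and the first claim, $|u-w_L|\lesssim L^2F_z(2L)$ in $Q_L(z)$. Write
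\[
u=(u-w_{4r})+\sum_{4r\le L\le\varrho/4}(w_L-w_{2L})+w_{\varrho/2}.
\]
The first term is $O(r^2F_z(8r))$. The function $w_L-w_{2L}$ solves a constant coefficient heat equation in $Q_L(z)$ and is $O(L^2F_z(4L))$ there. On $Q_{2r}(z)$ it therefore differs from a polynomial of the form $q$ by $O(r^3F_z(4L)/L)$. Next, $w_{\varrho/2}$ is within $O(\varrho^2\sup_{Q_\varrho}|D^2u|)$ of an affine function of $x$. On $Q_{2r}(z)$ it therefore differs from such a polynomial by $O(r^3\varrho^{-1}\sup_{Q_\varrho}|D^2u|)$. Add these polynomials and apply \eqref{EK} on $Q_{2r}(z)$.
\end{proof}

\section{Estimates along walks}

Let $\delta=\min(1,p-2)$, and decrease $\alpha$ so that $\alpha\le\delta$. Let $J=\lceil\log_4n\rceil$ and $t_j=\min(4^j,n)$. For $0\le j<J$, \emph{block} $j$ consists of the integers $t_j<k\le t_{j+1}$. Within it we write $\ell=2^j$. For a walk $Y$ put
\[
d_j=Eu(t_{j+1},Y_{t_{j+1}})-Eu(t_j,Y_{t_j}).
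\]
For $z=(t,x)$ define the Taylor remainder
\[
\mathcal R(z,y)=u(t-1,x+y)-u(z)+\partial_tu(z)-y\cdot Du(z)-\tfrac12y\cdot D^2u(z)y .
\]
If $\nu\in\Theta$ has covariance $a$, then
\begin{equation}\label{step}
\int u(t-1,x+y)\,\nu(dy)-u(z)=-f_a(z)+e_\nu(z),\qquad e_\nu(z):=\int\mathcal R(z,y)\,\nu(dy).
\end{equation}
For $z=(k,x)$ with $t_j\le k\le t_{j+1}$ and $j$ large, set
\[
A(z)=\sup_{Q_{\ell/2}(z)}|D^2u|,\qquad
H(z)=\ell^{-\delta}A(z)+\sup_{\nu\in\Theta,\ z'\in Q_{\ell/8}(z)}\int_{|y|>\ell/64}|\mathcal R(z',y)|\,\nu(dy),
\]
\[
\varepsilon_j=E\Big[\ell^{2-\delta}\max_{t_j\le k\le t_{j+1}}A(k,Y_k)+\sum_{t_j<k\le t_{j+1}}H(k,Y_k)\Big].
\]
For the boundedly many small $j$ we have $|d_j|\lesssim1$, and we put $\varepsilon_j=1$. By \eqref{glob}, $|\mathcal R(z',y)|\lesssim(1+|y|^2)/\ell$. Hence
\begin{equation}\label{crude}
H\lesssim\ell^{-\delta}A+\ell^{1-p},\qquad\varepsilon_j\lesssim\ell^{1-\delta}.
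\end{equation}

\begin{proposition}\label{block}
Every walk satisfies $d_j\ge-C\varepsilon_j$ for all $j$. Some walk satisfies $d_j\le C\varepsilon_j$ for all $j$.
\end{proposition}

\begin{proof}
Let $L_0$ be large, to be fixed below, and suppose $\ell\ge64L_0$. For $L_0\le L\le\ell/8$ let $\pi_L$ be probability weights proportional to $L^{-\delta}$, so that $\pi_L\asymp(L_0/L)^\delta$. Define
\[
Kg(z)=\sum_L\pi_L\,\frac1{|Q_L|}\int_{Q_L(z)}g .
\]
Fix $z=(k,x)$ in the block and a law $\nu\in\Theta$ with covariance $a$. Put $\Phi=Kf_a(z)+(L_0/\ell)^\delta A(z)$. Until $L_0$ is fixed, constants do not depend on it. As $f_a\lesssim A(z)$ on $Q_{\ell/2}(z)$,
\begin{equation}\label{Phi}
\sum_{L_0\le L\le\ell/2}(L_0/L)^\delta F_z(L)\lesssim\Phi .
\end{equation}

Let $z'\in Q_L(z)$, where $L_0\le L\le\ell/8$. For $L\le L'\le\ell/4$, the inclusion of cylinders gives $F_{z'}(L')\lesssim F_z(2L')$. For $L'\le L$, the first part of Lemma \ref{osc} gives $F_{z'}(L')\lesssim F_z(4L)$. Now apply the second part at $z'$ with $\varrho=\ell/4$, and use $r/L'\le(r/L')^\delta$ for $L'\ge r$. For $L_0\le r\le\ell/32$ we obtain
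\[
\osc_{Q_r(z')}D^2u+r^\alpha[D^2u]_{\alpha,Q_r(z')}\lesssim(r/L_0)^\delta\big(\Phi+F_z(4L)\big).
\]
For $r<L_0$ we use the H\"older seminorm on $Q_{L_0}(z')$. It follows that, for $|y|\le\ell/64$,
\[
|\mathcal R(z',y)|\lesssim L_0^{-\alpha}(1+|y|)^{2+\delta}\big(\Phi+F_z(4L)\big).
\]
Integrate against $\nu$, average over $L$ with the weights $\pi_L$, and use \eqref{Phi}. This gives $|e_\nu(z)|+K|e_\nu|(z)\lesssim L_0^{-\alpha}\Phi+H(z)$. We can therefore fix $L_0$ so that
\begin{equation}\label{absorb}
2|e_\nu(z)|+K|e_\nu|(z)\le Kf_a(z)+CH(z).
\end{equation}

Put $U^+=Ku$ and $U^-=2u-Ku$. Since $K$ commutes with translations, \eqref{step} and \eqref{absorb} give
\begin{align*}
\int U^+(k-1,x+y)\,\nu(dy)-U^+(z)&=-Kf_a+Ke_\nu\le CH(z),\\
\int U^-(k-1,x+y)\,\nu(dy)-U^-(z)&=-2f_a+2e_\nu+Kf_a-Ke_\nu\ge-2f_a(z)-CH(z).
\end{align*}
The cylinders are symmetric in space, so $|U^\pm-u|\lesssim\sum_L\pi_LL^2A\lesssim\ell^{2-\delta}A$.

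Summing the first inequality over the block proves the first claim. For the second claim, take the walk that uses at $(k,Y_k)$ a law whose covariance attains $G(D^2u(k,Y_k))$. Then $f_a(k,Y_k)=0$, and we sum the second inequality.
\end{proof}

If $T^n\varphi(0)\ge u(n,0)$, take a walk attaining $T^n\varphi(0)$. Otherwise take the second walk of Proposition \ref{block}. In both cases
\begin{equation}\label{master}
|T^n\varphi(0)-u(n,0)|\lesssim1+\sum_{j<J}\varepsilon_j .
\end{equation}

For the rest of this section let $p\ge3$, so that $\varepsilon_j\lesssim1$. Then \eqref{master} already yields
\begin{equation}\label{log}
\|T^mg-P_mg\|_\infty\lesssim\operatorname{Lip}(g)\log(2m),\qquad m\ge1 .
\end{equation}
The walk in \eqref{master} satisfies $\sum_jd_j\le CJ$. Every $d_j$ is at least $-C$, so
\begin{equation}\label{near}
d_j\le CJ\quad\text{for all }j .
\end{equation}
Moreover, \eqref{ball} and \eqref{log} give a hitting estimate valid for every walk. If $r\le\sqrt{t-k}$ and $|y-Y_t|\le\beta\sqrt{t-k}$, then
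\begin{equation}\label{hit}
E_t1_{B_r(y)}(Y_k)\ge c_\beta\big(r/\sqrt{t-k}\big)^\kappa-C\log(2t)/r .
\end{equation}

To reduce the power of the logarithm, we use that $Du$ is nearly a bounded martingale along the walk.

\begin{lemma}\label{energy}
Let $|e|=1$, let $\gamma=\alpha^2/2$ and let $j$ be large. For every walk there is a number $V_j$ such that
\begin{gather*}
\big|E(\partial_eu)^2(t_j,Y_{t_j})-E(\partial_eu)^2(t_{j+1},Y_{t_{j+1}})-V_j\big|\lesssim\ell^{-\gamma}+d_j^+\ell^{-1/2},\\
c\,E\sum_{t_j<k\le t_{j+1}}|D^2u(k,Y_k)e|^2-C\ell^{-\gamma}\le V_j\le C\ell^2\sup_{t\ge\ell^2}|D^2u|^2 .
\end{gather*}
\end{lemma}

\begin{proof}
Let $h=\ell^{1-\alpha/2}$, $u^\pm(t,x)=u(t,x\pm he)$ and $g=(u^+-u^-)/2h$. Then $|g|\le1$. For a function $v$ write $\nabla_kv=v(k-1,Y_{k-1})-v(k,Y_k)$. Put $V_j=E\sum(\nabla_kg)^2$, the sum being over the block.

By \eqref{glob} and \eqref{step}, $E_k\nabla_ku^\pm\le\epsilon:=C\ell^{-1-\alpha}$. Hence $|E_k\nabla_ku^\pm|\le2\epsilon-E_k\nabla_ku^\pm$. Sum this over the block and use $|u^++u^--2u|\lesssim h^2/\ell$:
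\[
E\sum|E_k\nabla_kg|\lesssim h^{-1}\big(\ell^{1-\alpha}+h^2/\ell+d_j^+\big)\lesssim\ell^{-\alpha/2}+d_j^+\ell^{-1/2}.
\]
Since $\nabla_k(g^2)=(\nabla_kg)^2+2g(k,Y_k)\nabla_kg$ and $|g-\partial_eu|\lesssim h/\ell$, the first claim follows.

Write $y=Y_{k-1}-Y_k$. We always have $|\nabla_kg|\lesssim(1+|y|)\sup_{t\ge\ell^2}|D^2u|$, which gives the upper bound on $V_j$. For $|y|\le h$, \eqref{glob} gives
\[
|\nabla_kg-y\cdot D^2u(k,Y_k)e|\lesssim(1+|y|)\,\ell^{-1}(h/\ell)^\alpha .
\]
Finally, $E_k[(y\cdot b)^2;|y|\le h]\ge(\lambda-C/h)|b|^2$ for every vector $b$. This gives the lower bound.
\end{proof}

For $R\in\{1,2,4,\dots\}$ define
\begin{gather*}
m_j(x,R)=2^j\sup\{|D^2u(s,y)|:\ 4^{j-1}\le s\le4^{j+1},\ |y-x|\le2^jR\},\\
m_j^*(R)=\max_{k\le t_{j+1}}m_j(Y_k,R).
\end{gather*}
These quantities are bounded, by \eqref{glob}.

\begin{proposition}\label{carl}
If a walk satisfies \eqref{near}, then
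\[
\sum_{j\le J}Em_j^*(R)\lesssim\min\big(J,\sqrt{JR^\kappa}\,\big).
\]
\end{proposition}

\begin{proof}
We may assume that $J$ is large and that $R=2^r\le J$. We discard the $O(\log J)$ indices outside the range $C_1\log J\le j\le J-C_1\log J$, where $C_1$ is large. Put
\[
I_j=\sum_{4^{j-2}\le k\le4^{j+1}}|D^2u(k,Y_k)|^2 .
\]
Telescoping Lemma \ref{energy} and using \eqref{near}, we get $\sum_jEI_j\lesssim1$. By the Cauchy--Schwarz inequality it is enough to prove
\begin{equation}\label{goal}
Em_j^*(R)^2\lesssim R^\kappa EI_j+1/J .
\end{equation}

\emph{Step 1.} Fix a constant $\beta\ge1$. For $j+2\le i\le j+3\log_2J$ let
\[
\mu_i=m_j\big(Y_{t_i},(\beta+1)2^{i-j}\big).
\]
We claim that
\begin{equation}\label{mu}
\mu_i^2\le C_\beta2^{\kappa(i-j)}E_{t_i}I_j+J^{-2}.
\end{equation}
Suppose that $\mu_i\ge1/J$, and let $z_0$ attain the supremum defining $\mu_i$. Put $\varrho_q=2^{-q-2}\ell$. As long as it is possible, choose $z_{q+1}\in Q_{\varrho_q}(z_q)$ with $|D^2u(z_{q+1})|>2^{\kappa+1}|D^2u(z_q)|$. All these cylinders lie in the time interval $[4^{j-2},4^{j+1}]$ and within spatial distance $\ell$ of $z_0$. By \eqref{glob}, the procedure stops at some $q$ with $2^q\lesssim J$.

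On $Q_{\varrho_q}(z_q)$ we then have $|D^2u|\lesssim|D^2u(z_q)|$. Applying \eqref{EK} with an affine polynomial, we find
\[
|D^2u|\ge\tfrac12|D^2u(z_q)|\ge2^{(\kappa+1)q-1}\mu_i/\ell\qquad\text{on }Q_{c\varrho_q}(z_q).
\]
This cylinder contains at least $c\varrho_q^2$ integer times. By \eqref{hit}, at each of them the walk is in the cylinder with conditional probability at least $c_\beta(\varrho_q/2^i)^\kappa$. The error term in \eqref{hit} is absorbed because $C_1$ is large. Hence
\[
E_{t_i}I_j\ge c_\beta\,\varrho_q^2\,4^{(\kappa+1)q}\mu_i^2\ell^{-2}(\varrho_q/2^i)^\kappa\ge c_\beta'\,2^{-\kappa(i-j)}\mu_i^2,
\]
which proves \eqref{mu}.

\emph{Step 2.} Let $i_0=j+r+2$ and $q_0=\lceil\log_2J\rceil$. Let $Y'$ be obtained from $Y$ by deleting all steps longer than $\ell$. During the last $t_{i_0+q_0}$ steps, $Y$ and $Y'$ have the same increments, except on an event $\Omega_0$ of probability $O(t_{i_0+q_0}\ell^{-3})=O(1/J)$. For $i_0\le i\le i_0+q_0$ put
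\[
D_i=2^{-i}\max_{k\le t_i}|Y'_k-Y'_{t_i}|,\qquad\xi_i=2^{-i}\max_{t_{i-1}\le k\le t_i}|Y'_k-Y'_{t_i}| .
\]
The steps of $Y'$ are bounded by $\ell\le2^i$. They have conditional means $O(\ell^{-2})=O(2^{-i})$ and bounded conditional variances. The exponential maximal inequality therefore gives $E_{t_i}e^{D_i}\le C$ and $E_{t_i}e^{\xi_i}\le C$.

Let $\mathcal B_q$ be the event that $D_i>\beta$ for all $i_0\le i<i_0+q$. Since $D_i\le\xi_i+D_{i-1}/2$, on $\mathcal B_q$ with $q\ge1$ we have
\[
D_{i_0}+\sum_{i_0<i<i_0+q}\xi_i\ge\beta q/2 .
\]
Thus $E_{t_{i_0+q}}1_{\mathcal B_q}\le(Ce^{-\beta/2})^q$. Fix $\beta$ so that this is at most $4^{-\kappa q}$.

Outside $\Omega_0$, the inequality $D_i\le\beta$ implies $m_j^*(R)\le\mu_i$. Taking the first such $i$, we get
\[
m_j^*(R)^2\le\sum_{0\le q<q_0}\mu_{i_0+q}^2\,1_{\mathcal B_q}+C\,1_{\mathcal B_{q_0}\cup\Omega_0}.
\]
Now $\mu_{i_0+q}$ is determined by $Y_{t_{i_0+q}}$. Taking expectations and using \eqref{mu} gives \eqref{goal}.
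\end{proof}

\section{Central Limit Theorem}

We can now prove the upper bounds.

\begin{theorem}\label{main}
(Central Limit Theorem with rate) Assume \eqref{A}, in any dimension $d$. There is $C=C(G,p,M)$ such that, for all $n\ge3$,
\[
\Delta_n\le\frac C{\sqrt n}\times
\begin{cases}
(\log n)^{1/2}&\text{if }p>3,\text{ or if }p=3\text{ and }\kappa<6,\\
(\log n)^{1/2}\log\log n&\text{if }p=3\text{ and }\kappa=6,\\
(\log n)^{1-3/\kappa}&\text{if }p=3\text{ and }\kappa>6.
\end{cases}
\]
If $2<p<3$, then $\Delta_n\le Cn^{-(p-2)/2}$.
\end{theorem}

\begin{proof}
By \eqref{scale} and \eqref{master} we have to estimate $\sum_j\varepsilon_j$. For $p<3$, \eqref{crude} bounds it by $Cn^{(1-\delta)/2}$, as required. For $p>3$, \eqref{crude} gives $\varepsilon_j\lesssim Em_j^*(1)+2^{j(3-p)}$, and Proposition \ref{carl} bounds the sum by $C\sqrt J$.

Let $p=3$. Take $z=(k,x)$ in block $j$, $z'=(t,x')\in Q_{\ell/8}(z)$ and $|y|>\ell/64$. Let $r\ge0$ be least with $|y|\le2^{j+r-1}$. Put $\rho=2^{j+r}\asymp|y|$ and $s=4\rho^2$. We compare $u$ near time $t$ with $u(s,\cdot)$, summing the time increments over the intervals $[4^{i-1},4^{i+1}]$. With all sums taken over $j\le i\le j+r$,
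\begin{align*}
|u(t-1,x'+y)-u(s,x'+y)|+|u(t,x')-u(s,x')|&\lesssim\sum_i2^i\,m_i(x,2^{j+r-i}),\\
|Du(t,x')-Du(s,x')|&\lesssim\sum_im_i(x,1),\\
|u(s,x'+y)-u(s,x')-y\cdot Du(s,x')|&\lesssim\rho\,m_{j+r}(x,1).
\end{align*}
In the second line we applied the inequality $|Dv(x')|\lesssim2^{-i}\sup|v|+2^i\sup|D^2v|$, with suprema over $B_{2^{i-1}}(x')$, to each time increment $v$. The remaining terms of $\mathcal R(z',y)$ are $O(\rho^2m_j(x,1)/\ell)$.

Multiply these bounds by $\ell^2\rho^{-3}$. For $R=2^{j+r-i}$ we have $\ell^2\rho^{-3}2^i=4^{j-i}R^{-3}$ and $\ell^2\rho^{-2}\le4^{j-i}$. We have thus bounded $|y|^{-3}|\mathcal R(z',y)|$, and the third moment assumption gives
\[
\ell^2H(z)\lesssim\sum_{i\ge j}4^{j-i}\sum_RR^{-3}m_i(x,R),
\]
where $R$ runs over $1,2,4,\dots$. The indices $i>J$ contribute $O(1)$ to $\sum_j\varepsilon_j$. Therefore, by Proposition \ref{carl},
\begin{equation}\label{final}
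\sum_{j<J}\varepsilon_j\lesssim1+\sum_RR^{-3}\sum_{i\le J}Em_i^*(R)\lesssim\sum_RR^{-3}\min\big(J,\sqrt{JR^\kappa}\,\big).
\end{equation}
The last sum is $O(\sqrt J)$ if $\kappa<6$, $O(\sqrt J\log(2J))$ if $\kappa=6$, and $O(J^{1-3/\kappa})$ if $\kappa>6$.
\end{proof}

\begin{corollary}
Let $p=3$. If $\varphi$ is Lipschitz and $D\varphi$ is H\"older continuous of some order $\beta>0$, then $\EE[\varphi(S_n/\sqrt n)]-P_1\varphi(0)=O(n^{-1/2})$.
\end{corollary}

\begin{proof}
The rescaled function $\sqrt n\,\varphi(\cdot/\sqrt n)$ has a gradient with H\"older constant $O(n^{-\beta/2})$. So \eqref{EK} gives $m_i(x,R)=O((2^i/\sqrt n)^\beta)$. Now use \eqref{master} and the first inequality in \eqref{final}.
\end{proof}

\section{Optimality of the rates}

\begin{theorem}\label{lower}
Let $\Sigma$ be any compact convex set of positive definite $d\times d$ matrices, and let $G$ be the corresponding function.

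\textbf{(a)} There is an i.i.d.\ sequence with this $G$, satisfying \eqref{A} for every $p$, such that $\Delta_n\ge c\sqrt{\log n/n}$ for all large $n$.

\textbf{(b)} If $\kappa>6$, there is an i.i.d.\ sequence with this $G$, satisfying \eqref{A} for $p=3$, such that for all large $n$
\[
\Delta_n\ge c\,\frac{(\log n)^{1-3/\kappa}}{\sqrt n\,(\log\log n)^{4\kappa}} .
\]
\end{theorem}

\begin{proof}
Let $\Theta_G$ be the weak closure of the set of laws of $\int_0^1\sigma_s\,dB_s$ with $\sigma\sigma^T\in\Sigma$. Its moments of each order are bounded, and its covariances fill $\Sigma$. In both parts we take $\Theta\supset\Theta_G$, so that
\[
\mathcal G(k,x):=T[u(k-1,\cdot)](x)-u(k,x)\ge0 .
\]
Let $Y$ be a walk whose step at $(k,Y_k)$ attains $T[u(k-1,\cdot)](Y_k)$. Then $u(k,Y_k)$ is a submartingale as $k$ decreases. In particular $d_j\le0$, and
\begin{equation}\label{gain}
T^n\varphi(0)-u(n,0)\ge\sum_{k=1}^nE\,\mathcal G(k,Y_k).
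\end{equation}
We build functions $\varphi$ with bounded Lipschitz constants that oscillate on the scales $\ell_j=N^j$, $1\le j\le m$. Here $N$ is a large power of $2$.

\medskip\emph{Part (a).} Choose $a\in\Sigma$ maximizing $a_{11}=:\bar\sigma^2$. Let $\nu_0$ be a centered, finitely supported law with covariance $a$ whose first coordinate has a negative third moment. Let $\Theta$ be the closed convex hull of $\Theta_G\cup\{\nu_0\}$. All functions will depend on the first coordinate only, which we denote by $x$.

The number $N$ will be a constant. Let $m$ be maximal with $\ell_m^2\le n$, and let $\eta=\eta_0/\sqrt{\log n}$, where $\eta_0$ is a small constant. Define
\[
\Pi_j(x)=\prod_{j<i\le m}\big(1+\mathrm i\eta\cos(x/\ell_i)\big),\qquad A_j=\eta\operatorname{Re}\Pi_j,\qquad
\varphi(x)=\sum_{j=1}^mA_j(x)\,\ell_j\sin(x/\ell_j).
\]
Then $1\le|\Pi_j|\le2$, $|A_j'|\lesssim\eta^2/\ell_{j+1}$ and $|A_j''|\lesssim\eta^2/\ell_{j+1}^2$, with constants independent of $N$. Also $\sum_{i>j}A_i\cos(x/\ell_i)=\operatorname{Im}\Pi_j$, by telescoping. So the part of $\varphi$ with indices $i>j$ has derivative $\operatorname{Im}\Pi_j+O(\eta_0^2)$ and second derivative $O(\eta/\ell_{j+1})$. The part with indices $i\le j$ is $O(\eta\ell_j)$. Hence $\operatorname{Lip}(\varphi)\lesssim1$.

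Splitting $\varphi$ at the scale $\sqrt t$ and applying \eqref{EK}, we obtain for $t\ge1$
\[
|u_{xx}(t,\cdot)|\lesssim\eta/\sqrt t,\qquad|u_x(n,\cdot)|\lesssim\eta,\qquad u_x(\ell_j^2,\cdot)=\operatorname{Im}\Pi_j+O(\eta+\eta_0^2).
\]
Lemma \ref{energy} now gives $Eu_x(\ell_j^2,Y_{\ell_j^2})^2\lesssim\eta_0^2+\ell_j^{-\gamma}$. Recall that $|\Pi_j|\ge1$. If $\eta_0$ is small and $j\ge j_0$, it follows that
\[
|A_j(Y_{\ell_j^2})|\ge\eta/2\quad\text{with probability at least }1/2 .
\]

Condition on the walk up to index $\ell^2$, where $\ell=\ell_j$, and suppose that this event occurs. Put $x_0=Y_{\ell^2}$ and $A=A_j(x_0)$. For a suitable affine function $l$,
\[
|\varphi(x)-l(x)-A\ell\sin(x/\ell)|\lesssim\frac{\eta\ell}N\Big(1+\frac{|x-x_0|^2}{\ell^2}\Big).
\]
Let $U(t,x)=(u-l)(\ell^2t,\ell(x+\omega))/(|A|\ell)$. We choose $\omega\in\pi\mathbb Z$ with $|\omega-x_0/\ell|\le2\pi$ so that $U(0,x)=\sin x+O((1+x^2)/N)$.

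The function $V=e^{-\bar\sigma^2t/2}\sin x$ solves the $G$-heat equation for $-\pi\le x\le0$. Everywhere it does so with an error $O(|x-x_*|^4)$, where $x_*=-\pi/4$. By comparison,
\[
|U-V|\lesssim r^6+1/N\quad\text{on }Q_r=Q_r(2r^2,x_*).
\]
Fix $r$ small and then $N$ large. By \eqref{EK}, applied with the Taylor polynomial of $V$, we have $U_{xx}>0$ on $Q_{r/2}$. Thus $U-V$ solves the linear heat equation with variance $\bar\sigma^2$ there. Consequently $U_{xxx}\le-1/2$ on $Q_{r/4}$, and the higher derivatives of $U$ are bounded there.

On the cylinder corresponding to $Q_{r/8}$, Taylor's formula with the law $\nu_0$ gives
\[
\mathcal G\ge c\eta\ell^{-2}-C\eta\ell^{-3}.
\]
This cylinder contains at least $c\ell^2$ integer times. By \eqref{hit}, at each of them the walk lies in it with probability at least $c$, provided $j_0$ is large. So each scale $j_0\le j\le m$ contributes at least $c\eta$ to \eqref{gain}. The total is at least $c\eta(m-j_0)\gtrsim\sqrt{\log n}$, which proves (a).

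\medskip\emph{Part (b).} Let $\Theta$ consist of all centered laws with covariance in $\Sigma$ and third absolute moment at most $M$, where $M$ is a large constant. The test function will consist of peaks hidden in wells. The walk avoids the wells, but profits from rare jumps to the peaks.

Choose powers of $2$ satisfying $R^\kappa\asymp\log n$, $W\asymp(\log R)^2$ and $N\asymp R^{\kappa+4}$. Put $\epsilon=(W^2/R)^\kappa$ and $m=\lfloor c_0/\epsilon\rfloor$, where $c_0$ is small. For large $n$ we have $(R\ell_m)^2\le n$. Define
\[
w(x)=\sum_{v\in R\mathbb Z^d}e^{-\sqrt{1+|x-v|^2}},\qquad b(x)=\sum_{v\in R\mathbb Z^d}\chi(x-v)-w(x).
\]
Here $\chi$ is smooth, $0\le\chi\le2=\chi(0)$, and $\chi$ is supported in $B_{r_0}$ for a small constant $r_0$. We have $w\le1$ and $w(x+y)\le e^{|y|}w(x)$. Moreover, for some constant $\tau\in(0,1)$:
\begin{enumerate}
\item[(i)] $|b|+|Db|+|D^2b|\lesssim w$, and $|P_tb|+P_tw\lesssim w$ for $t\le1$;
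\item[(ii)] $P_tb\ge1/2$ on $R\mathbb Z^d$ for $t\le\tau$;
\item[(iii)] $P_1b\le-cw$;
\item[(iv)] $P_{(R/W)^2}b\ge-C\epsilon$.
\end{enumerate}
Items (i) and (ii) are immediate. For (iii), note first that $P_1(-w)\le-cw$. Next, $s^{-d\lambda/2\Lambda}e^{-|x|^2/2\Lambda s}$, with $s=t+r_0^2$, is a supersolution. Hence $P_1\chi\lesssim r_0^{d\lambda/\Lambda}e^{-c|x|^2}$, and (iii) follows by subadditivity when $r_0$ is small. For (iv), let $v$ be a lattice point nearest to $x$. Then
\[
-b\le\psi_{2W}(\cdot-v)+1_{\{|\cdot-x|\ge R/4\}}+Ce^{-W},
\]
and we apply \eqref{ball} and the Gaussian tail bound for $\int\sigma\,dB$.

Put $w_j=w(\cdot/\ell_j)$ and
\[
A_j=\prod_{j<i\le m}(1-w_i),\qquad\varphi(x)=\sum_{j=1}^mA_j(x)\,\ell_j\,b(x/\ell_j).
\]
We have $|DA_j|\lesssim\ell_{j+1}^{-1}$, $|D^2A_j|\lesssim\ell_{j+1}^{-2}$ and
\begin{equation}\label{tel}
1-A_j=\sum_{i>j}A_iw_i\le1 .
\end{equation}
Together with (i) and $m\le N$, this gives $\operatorname{Lip}(\varphi)\lesssim1$. As in part (a), for every $x_0$ and $\ell=\ell_j$ there is an affine function $l$ such that
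\begin{equation}\label{loc}
\big|u(t,x)-l(x)-A_j(x_0)\,\ell\,(P_{t/\ell^2}b)(x/\ell)\big|\lesssim\frac\ell N\Big(1+\frac{t+|x-x_0|^2}{\ell^2}\Big).
\end{equation}

We first show that the walk avoids the wells. Let $s=(R\ell/W)^2$ and $x_0=Y_s$. The submartingale property gives $E_su(\ell^2,Y_{\ell^2})\ge u(s,Y_s)$, while $l(Y_k)$ is a martingale. Inserting \eqref{loc}, (iii) and (iv), we find
\[
A_j(Y_s)\,E_sw_j(Y_{\ell^2})\lesssim\epsilon+R^2/N\lesssim\epsilon .
\]
Let $k\le\ell^2$. By (i) and \eqref{log}, $E_{\ell^2}w_j(Y_k)\lesssim w_j(Y_{\ell^2})+\ell^{-1}\log\ell$. Also $E|A_j(Y_k)-A_j(Y_s)|\lesssim R/N$. Hence, using \eqref{tel} and taking $c_0$ small,
\begin{equation}\label{avoid}
E(A_jw_j)(Y_k)\lesssim\epsilon,\qquad EA_j(Y_k)\ge1-Cm\epsilon\ge\tfrac12\qquad(k\le\ell_j^2).
\end{equation}

Next we estimate $\mathcal G(k,x)$ for $\tau\ell^2/2\le k\le\tau\ell^2$. Use \eqref{loc} with $x_0=x$, and put $\omega=(A_jw_j)(x)+1/N$. By (i), $|u-l|\lesssim\ell\omega$ on $Q_{c\ell}(k,x)$. By \eqref{EK}, on a cylinder of half this radius we have $|D^2u|\lesssim\omega/\ell$ and $|Du-Dl|\lesssim\omega$. Choose $y$ with $x+y\in R\ell\,\mathbb Z^d$ and $|y|\asymp R\ell$. Then (ii) gives
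\[
u(k-1,x+y)-u(k,x)-y\cdot Du(k,x)\ge\ell\big(\tfrac12A_j(x)-CR^2\omega\big).
\]
Let $\nu'$ be a centered law with covariance $a\in\Sigma$ that puts mass $\lambda/(2|y|^2)$ at $y$ and the remaining mass in a ball $B_C$. Such a law exists, because $a-\lambda yy^T/(2|y|^2)\ge\lambda I/2$ and the mean to be compensated is $O(1/|y|)$. Its third moment is $O(R\ell)$.

Mix $\nu'$, with weight $1/(R\ell)$, with a law in $\Theta_G$ that attains $P_1[u(k-1,\cdot)](x)=u(k,x)$. The mixture belongs to $\Theta$ if $M$ is large, independently of $R$ and $j$. It shows that
\[
\mathcal G(k,x)\ge R^{-3}\ell^{-2}\big(cA_j(x)-CR^2\omega\big).
\]
Since $R^2\epsilon\to0$, \eqref{avoid} gives $E\mathcal G(k,Y_k)\gtrsim R^{-3}\ell^{-2}$. Summing over $k$ and $j$ in \eqref{gain}, we obtain
\[
T^n\varphi(0)-u(n,0)\gtrsim mR^{-3}\asymp R^{\kappa-3}W^{-2\kappa},
\]
which is (b).
\end{proof}

\begin{remark}
By Remark \ref{rem}, $\sqrt{\log n/n}$ is the optimal rate under a third moment whenever $d\Lambda<6\lambda$. On the other hand, already for $d=1$ the exponent $\theta$ tends to $1$ as $\Lambda/\lambda\to\infty$. So the power of the logarithm in \cite{Song2026} can be lowered for each $G$, but no power less than $1$ works for all $G$.

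Taking $\Sigma=\{I\}$ gives a statement of classical probability. Consider martingales whose increments have conditional covariance $I$ and bounded conditional third moments. For $d\le5$, their worst-case rate of normal approximation in the Wasserstein distance $W_1$ is exactly $\sqrt{\log n/n}$. For $d\ge6$ it is $n^{-1/2}(\log n)^{1-3/d+o(1)}$. Bounds of order $\log n/\sqrt n$ for martingales, under other hypotheses, are given in \cite{Rollin,FKS}.
\end{remark}

Finally, the condition $\lambda>0$ cannot be dropped.

\begin{proposition}
For $d\ge2$ there is an i.i.d.\ sequence satisfying \eqref{A} with $p=3$ and $\lambda=0$ such that $\Delta_n\ge cn^{-1/6}$ for all large $n$. Hence the exponent in \cite{HL} is optimal.
\end{proposition}

\begin{proof}
It suffices to treat $d=2$. For $0<s\le1$ let $\nu_s$ have independent symmetric coordinates. The first equals $\pm\sqrt s$. The second equals $\pm s^{-2}$ with total probability $s^6$, and is $0$ otherwise. Let $\Theta$ be the closed convex hull of these laws. Its third moments are bounded, and
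\[
G(\Gamma)=\tfrac12\max_{0\le s\le1}(s\Gamma_{11}+s^2\Gamma_{22}).
\]
Let $g(0)=g'(0)=0$, $g''=-1_{(-8,8)}$ and $\chi(y)=(1-y^2/64)_+^2$. With $\ell=c_0n^{1/3}$ and $h^4=n\ell^2$, put
\[
\varphi(x,y)=\ell\big[g(y/\ell)+(1-\cos(x/h))\,\chi(y/\ell)\big].
\]
This is a $C^{1,1}$ function with a bounded Lipschitz constant. Its Hessian vanishes for $|y|>8\ell$. For $|y|<8\ell$ we have $\varphi_{xx}\le\ell/h^2$ and $\varphi_{yy}\le-1/(2\ell)$. Hence $G(D^2\varphi)\le\ell/(4n)$ almost everywhere. Mollifying and using the convexity of $G$, we get $P_n\varphi(0)\le\ell/4$.

Now use $\nu_s$ with $s=4\ell/\sqrt n$ at every step. The second coordinate of the sum has mean absolute value at most $ns^4$. Therefore, if $c_0$ is small,
\[
T^n\varphi(0)\ge\ell\big(1-\cos^n(\sqrt s/h)\big)-Cns^4\ge\ell(1-e^{-2})-C\ell^4/n\ge3\ell/4 .
\]
The claim follows from \eqref{scale}.
\end{proof}

\end{document}
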